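# The central limit theorem for real zeros of Kostlan–Shub–Smale systems in all dimensions and degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the number of real roots of $m$ Kostlan–Shub–Smale equations of a fixed degree is asymptotically normal as $m\to\infty$. This was open even for quadratic systems, for which we obtain the optimal rate. More generally, we let the dimension, the number of equations and all the degrees vary freely. We determine the variance of the volume of the zero set up to absolute constants, give a necessary and sufficient condition for the central limit theorem, and find all other limit laws. The condition depends on the parity of the smallest degree.

## 1. Introduction

Let $1\le r\le m$ and $2\le d_1\le\dots\le d_r$. A Kostlan–Shub–Smale (KSS) system $f=(f_1,\dots,f_r)$ consists of the homogeneous polynomials
$$f_i(x)=\sum_{|\mathbf j|=d_i}\binom{d_i}{\mathbf j}^{1/2}\xi_{i,\mathbf j}\,x^{\mathbf j},\qquad x\in\mathbb R^{m+1},$$
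with independent standard normal $\xi_{i,\mathbf j}$. Thus $\mathbb E f_i(x)f_i(x')=\langle x,x'\rangle^{d_i}$. We omit linear equations, since each one only lowers $m$ and $r$ by one.

Let $V$ be the $(m-r)$-dimensional volume of $\{f=0\}\cap S^m$, and put $W=V/\mathbb EV$. If $r=m$, then $V=2N$, where $N$ is the number of real projective roots. Kostlan [K] and Shub and Smale [SS] computed the mean, $\mathbb EV=|S^{m-r}|\sqrt{d_1\cdots d_r}$.

### Previous results

*Fixed dimension, with a common degree tending to infinity.* The variance was found by Dalmao [D] for $m=1$, and in general by Letendre [L], Letendre–Puchol [LP] and Armentano–Azaïs–Dalmao–León [AADL1]. The central limit theorem (CLT) is proved in [D] for $m=1$, in [AADL2] for $r=m$ and in [AADL3] for $r<m$. Ancona, Gass, Letendre and Stecconi [AGLS] obtained the asymptotics of all cumulants.

*Dimension tending to infinity.* For $r=m$ and a common degree at least $3$, Wschebor [W] proved that $\operatorname{Var}W\to0$. Subag [Su] proved $\operatorname{Var}W\le(2+o(1))m^{-1/2}$, uniformly in $r$ and in the degrees; his theorem also covers non-homogeneous models. To our knowledge no limit law was known. The introduction of [AADL3] states: "A central limit theorem for this asymptotic scheme is still an open problem, even for the particular case of quadratic systems."

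### New results

Throughout, $d=d_1$ is the smallest degree and $k$ is the number of equations of degree $d$. The letter $C$ denotes absolute constants. Write $\widehat X=(X-\mathbb EX)/\sqrt{\operatorname{Var}X}$, and let $\Delta(X)$ be the $1$-Wasserstein distance between $\widehat X$ and $\mathcal N(0,1)$.

**Theorem 1.** *There are absolute constants $C,c_0>0$ such that every KSS system satisfies*
$$\Delta(V)\le C\Big(\frac1{\sqrt m}+\frac{\mathbf 1_{\{d\text{ even}\}}}{\sqrt{kd}}\Big),\tag{1}$$
$$\Delta(V)\le C\,d^{-c_0}.\tag{2}$$
*Put $\Lambda=d+m$ if $d$ is odd, and $\Lambda=d+k$ if $d$ is even. Along an arbitrary sequence of KSS systems, $\widehat V$ converges in law to $\mathcal N(0,1)$ if and only if $\Lambda\to\infty$.*

The exponent $c_0$ that we obtain is small, and we do not claim that it is sharp.

Let $dx$ be the uniform probability measure on $S^m$, and let $\nabla f_i$ be the spherical gradient. Put
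$$Q=\frac12\sum_{i=1}^r\int\Big(\frac{|\nabla f_i|^2}{m\,d_i}-f_i^2\Big)dx,\qquad M_n=\prod_{l=0}^{n-1}\frac{2l+1}{m+2l+1}.$$

**Theorem 2.** *For every KSS system,*
$$\sigma^2:=\operatorname{Var}Q=\frac{m+2}{2m}\sum_{i=1}^r\frac{(d_i-1)^2}{(2d_i-1)(2d_i-3)}\,M_{d_i},\tag{3}$$
$$0\le\operatorname{Var}W-\sigma^2=\mathbb E(W-1-Q)^2\le \frac Cm\,\sigma^2.\tag{4}$$

In particular $\operatorname{Var}W\le Cr/m^2$, and this order is attained by quadrics. Set
$$v_n=\tfrac12(n-1)^2(2n-5)!!,\qquad\text{with }(-1)!!=1.$$
The case $r=k=m$ solves the problem quoted above.

**Corollary 3.** *The number $N$ of real roots of $m$ KSS equations of degree $d$ satisfies $\Delta(N)\le C/\sqrt m$. For fixed $d$,*
$$\operatorname{Var}N=v_d\,d^{\,m}m^{1-d}\,\big(1+O_d(1/m)\big).$$
*For $d=2$ this gives $\operatorname{Var}N\sim2^{m-1}/m$, and the rate $m^{-1/2}$ is optimal.*

(The variance for equal degrees is also discussed in [AW, §12.1.2]. As we recall them, the asymptotics announced there are different, with a factor $\log m$ for $d=2,3$. We have not rechecked that text, and we do not use it.)

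**Theorem 4.** *Every sequence of KSS systems with $\Lambda$ bounded has a subsequence of one of the following two types. In both, $\widehat V$ has a non-Gaussian limit.*

(a) *The parameters $m,r,d_1,\dots,d_j$ are constant for some $j\ge1$, and the remaining degrees tend to infinity. Then $W$ converges in $L^2$ to the variable $W$ of the subsystem $(f_1,\dots,f_j)$.*

(b) *We have $m\to\infty$, the numbers $d$ and $k$ are constant, $d$ is even, and $\#\{i:d_i=d+1\}/m\to\kappa$. Then*
$$m^{d/2}(W-1)\ \Longrightarrow\ -\frac{(d-1)!!}{2}\,(\chi_k^2-k)+\mathcal N(0,\varsigma^2),$$
*where the two terms are independent and $\varsigma^2=k\big(v_d-\tfrac12((d-1)!!)^2\big)+\kappa\,v_{d+1}$.*

For example, the number of real roots of one cubic and $m-1$ quartics is asymptotically normal. For one quadric and $m-1$ cubics it is not:
$$m(W-1)\Longrightarrow\tfrac12(1-\chi_1^2)+\mathcal N(0,2).$$
The chi-square term comes from the mean of the quadric over the sphere. Polynomials of odd degree have mean zero.

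**Method.** As in the works above, we use the Kac–Rice formula and Wiener chaos. The variable $Q$ is the second chaos of $W$, which was used in [LP, AADL1] to bound the variance from below. We show that it carries almost all the variance in high dimension. The main tool is an inequality for correlated Gaussian determinants (Lemma 7), whose quadratic terms match the covariance of the second chaos to leading order. For (2) we prove a noise-stability estimate that is uniform in the degrees (Proposition 9).

## 2. Preliminaries

We use two known results.

**Kac–Rice formula** [AAL, Theorem 2.2]. Let $X$ be a $C^1$ Gaussian field, not necessarily centred, from an $n$-dimensional Riemannian manifold to $\mathbb R^p$, with $p\le n$. If each $X(x)$ is nondegenerate, the expected $(n-p)$-volume of $X^{-1}(0)$ is
$$\int\mathbb E\big[\sqrt{\det(DX\,DX^{\mathsf T})}\ \big|\ X(x)=0\big]\,p_{X(x)}(0)\,d\mathrm{vol}(x).$$

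**Second-order Poincaré inequality** ([Ch]; [NPR, Theorem 1.1]). Let $g$ be a smooth function of a standard Gaussian vector, with $g,\nabla g,\nabla^2g\in L^4$. Then
$$\Delta(g)\le \frac{C}{\operatorname{Var}g}\,\big\|\,|\nabla g|\,\big\|_4\,\big\|\,\|\nabla^2g\|_{\rm op}\big\|_4.\tag{5}$$

We also use the elementary bound
$$|\Delta(X)-\Delta(Y)|\le\|\widehat X-\widehat Y\|_2\le2\sqrt{\operatorname{Var}(X-Y)/\operatorname{Var}X}.\tag{6}$$

### 2.1 Angles

Let $e_n=\mathbb E\chi_n$. Then $e_ne_{n+1}=n$, and so $n^2/(n+1)\le e_n^2\le n$. For $\theta\in(0,\pi/2)$ write
$$t=\cos\theta,\qquad s=\sin\theta,\qquad y=\tan^2\theta .$$
The angle between two independent uniform lines in $\mathbb R^{m+1}$ has law
$$d\mu=b_m\,s^{m-1}d\theta,\qquad b_m=e_1e_m\ge2/\pi.$$
Beta integrals give $\int t^{2n}d\mu=M_n$, and more generally
$$\int t^{2n}y^j\,d\mu=M_n\prod_{l=0}^{j-1}\frac{m+2l}{2n-1-2l}\qquad(0\le j\le n).\tag{7}$$

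**Lemma 5.** *For integers $p\ge1$ and $n\ge2$,*
$$\int t^{2pn}\Big(1+\frac{ny}m\Big)^{2p}d\mu\le C_pM_{pn},\qquad M_{pn}\le C_p\,m^{-2(p-1)}M_n .$$

*Proof.* For $l<2p$ we have $2pn-1-2l\ge2p(n-2)+1\ge n/2$. So (7) gives the first bound. For the second,
$$\frac{M_{pn}}{M_n}\le\Big(1+\frac m{2pn}\Big)^{-(p-1)n}\le\Big(1+\frac m{4p}\Big)^{-2(p-1)},$$
because $(1+z/n)^n$ increases with $n$ for $z>0$. ∎

### 2.2 The chaos expansion

For an $r\times m$ matrix $A$ put
$$F(A)=\frac{\sqrt{\det AA^{\mathsf T}}}{e_me_{m-1}\cdots e_{m-r+1}},$$
and use the same notation for other sizes. If $A$ is standard Gaussian, Gram–Schmidt writes $F(A)$ as a product of independent variables $\chi_n/e_n$. This has two consequences.

* We have $\mathbb EF=1$ and $\|F\|_4\le\prod_{n\le m}(1+1/n)=m+1$.
* The conditional expectation of $F(A)$ given some rows is $F$ of the submatrix formed by those rows.

The function $F$ is even in each row and each column, symmetric in the columns, and homogeneous of degree one in each row. Homogeneity gives $\mathbb E[F\sum_j(A_{ij}^2-1)]=1$. Therefore its second chaos component is
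$$F[2]=\frac1{2m}\sum_{i,j}(A_{ij}^2-1).\tag{8}$$

Fix a measurable orthonormal frame on $S^m$. Let $Z(x)=(u(x),A(x))$, where $u=f$ and $A$ has rows $\nabla f_i/\sqrt{d_i}$. Each $Z(x)$ is a standard Gaussian vector. By Crofton's formula and Bézout's theorem, $W$ is bounded for each fixed choice of the parameters.

Let $T_\rho g(\xi)=\tilde{\mathbb E}\,g(\rho\xi+\sqrt{1-\rho^2}\,\tilde\xi)$ be the Ornstein–Uhlenbeck operator. It multiplies the $q$-th chaos by $\rho^q$. For $0\le\rho<1$, apply Kac–Rice to $\rho f+\sqrt{1-\rho^2}\tilde f$ with $f$ fixed. This gives
$$T_\rho W=\int G^\rho(Z(x))\,dx,\qquad G^\rho(u,A)=(1-\rho^2)^{-r/2}e^{-\frac{\rho^2|u|^2}{2(1-\rho^2)}}\,T_\rho F(A).\tag{9}$$

Since $T_\lambda G^\rho=G^{\lambda\rho}$, we can write $G^\rho=\sum_q\rho^qG_q$ with $G_q$ in the $q$-th chaos. Hence the $q$-th chaos component of $W$ is $\int G_q(Z(x))dx$. Odd components vanish, and by (8),
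$$G_2=-\frac12\sum_i(u_i^2-1)+\frac1{2m}\sum_{i,j}(A_{ij}^2-1).$$
So $Q$ is the second chaos component of $W$. This proves the equality in (4).

### 2.3 The two-point function

Let $Z=(u,A)$ and $Z'=(u',A')$ be jointly Gaussian standard vectors with cross-covariance $R$. When $(u,u')$ is nondegenerate, put
$$\mathcal K(R)=(2\pi)^r\,p_{u,u'}(0,0)\;\mathbb E[F(A)F(A')\mid u=u'=0].$$
Add independent noises of variance $1-\rho$ to $\sqrt\rho Z$ and $\sqrt\rho Z'$, and condition on $(Z,Z')$. For every cross-covariance $R$ and $0\le\rho<1$ this gives
$$\mathcal K(\rho R)=\mathbb E\big[G^{\sqrt\rho}(Z)G^{\sqrt\rho}(Z')\big]=\sum_q\rho^q\,\mathbb E[G_q(Z)G_q(Z')].\tag{10}$$

Now take $Z=Z(x)$ and $Z'=Z(x')$, with $x,x'$ at angle $\theta$. Choose the first frame vector at each point along the great circle oriented from $x$ to $x'$. Choose the other frame vectors to be the same at both points. Differentiating $\langle x,x'\rangle^{d_i}$ shows that the only nonzero entries of $R=R(\theta)$ are
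$$\begin{aligned}
\mathbb E u_iu_i'&=c_i:=t^{d_i}, & \mathbb EA_{i1}u_i'=-\mathbb Eu_iA_{i1}'&=\alpha_i:=\sqrt{d_i}\,t^{d_i-1}s,\\
\mathbb EA_{i1}A'_{i1}&=\beta_i:=t^{d_i}\big(1-(d_i-1)y\big),\quad & \mathbb EA_{ij}A'_{ij}&=\gamma_i:=t^{d_i-1}\quad(j\ge2).
\end{aligned}$$

Put $K_\rho(\theta)=\mathcal K(\rho R(\theta))$ for $0\le\rho\le1$, and $\mathfrak a=\mathbf 1_{\{r=m\}}(d_1\cdots d_r)^{-1/2}$. Then
$$\mathbb E[W\,T_\rho W]=\int K_\rho\,d\mu\quad(\rho<1),\qquad \mathbb EW^2=\int K_1\,d\mu+\mathfrak a.\tag{11}$$
The first identity follows from (9), (10) and the symmetry $x\mapsto-x$. The second is Kac–Rice for $(f(x),f(x'))$ on $\{x'\ne\pm x\}$. The excluded pairs contribute nothing if $r<m$, and $2\mathbb EV/(\mathbb EV)^2=\mathfrak a$ if $r=m$.

For vectors $\varepsilon,\tau,\gamma\in\mathbb R^m$ with $\varepsilon_i,\gamma_i\in[0,1]$ and $|\tau_i|\le1-\varepsilon_i$, define
$$H(\varepsilon,\tau,\gamma)=\mathbb E[F(A)F(A')].$$
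Here $A,A'$ are $m\times m$ matrices, and the pairs $(A_{ij},A'_{ij})$ are independent and centred Gaussian. For $j=1$ they have variances $1-\varepsilon_i$ and covariance $\tau_i$. For $j\ge2$ they have variances $1$ and covariance $\gamma_i$.

Gaussian regression gives $K_\rho=\Pi_\rho\,H(\varepsilon,\tau,\rho\gamma)$, where
$$\Pi_\rho=\prod_{i\le r}(1-\rho^2c_i^2)^{-1/2},\qquad\varepsilon_i=\frac{\rho^2\alpha_i^2}{1-\rho^2c_i^2},\qquad\tau_i=\rho(\beta_i-c_i\varepsilon_i).\tag{12}$$
For $i>r$ we set $\varepsilon_i=\tau_i=\gamma_i=0$. This appends independent rows, which is allowed by the conditional expectation property of $F$.

When $\rho=1$ we have $\varepsilon_i=d_i/\sum_{j=0}^{d_i-1}t^{-2j}$. This is at least $t^{2d_i-2}$, and at most $t^{d_i-1}$ by the AM–GM inequality. Thus
$$c_i^2\le\varepsilon_i\le c_i^{1/2}\qquad(\rho=1).\tag{13}$$

Finally, $\sigma^2=\int L\,d\mu$, where $L=\mathbb E[G_2(Z)G_2(Z')]$ equals
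$$\begin{aligned}
L&=\sum_i\Big(\frac{c_i^2}2-\frac{\alpha_i^2}m+\frac{\beta_i^2+(m-1)\gamma_i^2}{2m^2}\Big)\\
&=\sum_i\frac{t^{2d_i}}{2m^2}\Big[(m+1)\big(m-(2d_i-1)y\big)+(d_i-1)^2y^2\Big].
\end{aligned}\tag{14}$$
By (7), the first term in the bracket integrates to zero, and the second gives (3). In particular,
$$\tfrac18\sum_iM_{d_i}\le\sigma^2\le\tfrac12\sum_iM_{d_i}.\tag{15}$$

## 3. Correlated determinants

**Lemma 6.** *We have*
$$b_m^{-1}\sum_i\tau_i\prod_{j\ne i}\gamma_j\ \le\ H(\varepsilon,\tau,\gamma)\ \le\ 2\sum_i(1-\varepsilon_i)\le 2m.$$
*If every parameter changes by at most $h$, then $H$ changes by at most $Cm^2\sqrt h$.*

*Proof.* We have $(e_1\cdots e_m)^2=b_m(m-1)!$. Expanding the determinants gives
$$\mathbb E[\det A\det A']=(m-1)!\sum_i\tau_i\prod_{j\ne i}\gamma_j,\qquad\mathbb E(\det A)^2=(m-1)!\sum_i(1-\varepsilon_i).$$
The first identity gives the lower bound. The second, with Cauchy–Schwarz, gives the upper bound.

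Realise a pair with variances $v$ and covariance $c$ as $\sqrt{(v+c)/2}\,\xi\pm\sqrt{(v-c)/2}\,\xi'$, using the same $\xi,\xi'$ for both parameter sets. Each entry then changes by a variable of variance at most $2h$. Change one column at a time and expand as before. This shows that $F(A)$ and $F(A')$ each change by at most $2m\sqrt{mh}$ in $L^2$. Their $L^2$ norms are at most $\sqrt{2m}$, and the last claim follows. ∎

**Lemma 7.** *Suppose that all $\varepsilon_i\le\frac12$, and let $\bar\varepsilon=\frac1m\sum_i\varepsilon_i$. Then $H\le H'H''$, where*
$$H'=1-\bar\varepsilon+(1+6\bar\varepsilon)\Big(1+\frac1m\Big)\frac{\sum_i\tau_i^2}{2m^2},\qquad H''=1+\sum_i\Big(\frac{\gamma_i^2+\gamma_i^4}{2(m-1)}+2\gamma_i^6\Big).$$
*For $m=1$, take $H''=1$.*

*Proof.* Let $n=m-1$. Write $A=(a\,|\,B)$ and $A'=(a'\,|\,B')$, separating the first columns. Let the columns of $U$ and $U'$ be orthonormal bases of $a^\perp$ and $a'^\perp$. Then
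$$F(A)F(A')=\frac{|a||a'|}{e_m^2}\,F(U^{\mathsf T}B)\,F(U'^{\mathsf T}B').$$
We bound the conditional expectation of the last two factors by $H''$, and the expectation of the first by $H'$. For $m=1$ only Step 3 is needed.

*Step 1: for $n\times n$ matrices, $\|F[2]\|_2^2=\frac12$ and $\|F[4]\|_2^2\le\frac12$.* The first claim follows from (8). For $n=1$ the second follows from $\mathbb EF^2=\pi/2$.

Let $n\ge2$, and expand $F$ in orthonormal Hermite polynomials. Let $p_j$ be the sum of the squared coefficients of those polynomials that involve exactly the first $j$ rows. Conditioning on one row, and on two rows, gives
$$1+p_1=\frac n{e_n^2},\qquad 1+2p_1+p_2=\frac{n(n-1)}{e_n^2e_{n-1}^2}=\frac n{n-1}.$$
By (8), $p_1\ge1/(2n)$. Since $F$ is even in each row, a term of degree $2$ or $4$ involves one or two rows. Hence
$$\|F[2]\|_2^2+\|F[4]\|_2^2\le np_1+\binom n2p_2=\frac n2-n(n-2)p_1\le1 .$$

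*Step 2: the last $n$ columns.* Condition on $(a,a')$. The matrices $U^{\mathsf T}B$ and $U'^{\mathsf T}B'$ are standard Gaussian. Their pairs of columns are independent, with cross-covariance $U^{\mathsf T}\operatorname{diag}(\gamma)U'$. Choose the bases so that this matrix is $\operatorname{diag}(g_1,\dots,g_n)$ with $g_j\ge0$. Multiplying by contractions does not increase any singular value, so $\sum_jg_j^q\le\sum_i\gamma_i^q$ for all $q\geq1$.

Let $F_\nu$ be the Hermite coefficients of $F$, and let $\nu(j)$ be the degree of the multi-index $\nu$ in row $j$. By Mehler's formula, the conditional expectation equals $\sum_\nu F_\nu^2\prod_jg_j^{\nu(j)}$. Weighted AM–GM and the symmetry of the rows give
$$\sum_{|\nu|=q}F_\nu^2\prod_jg_j^{\nu(j)}\le\sum_{|\nu|=q}F_\nu^2\sum_j\frac{\nu(j)}q\,g_j^q=\frac{\|F[q]\|_2^2}n\sum_jg_j^q .$$
Use Step 1 for $q=2,4$, and $\|F\|_2^2\le2n$ for $q\ge6$. The total is at most $H''$.

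*Step 3: the first column.* Write $|a|=\Phi(\xi)$ and $|a'|=\Phi(\xi')$, where $\Phi(\xi)^2=\sum_i(1-\varepsilon_i)\xi_i^2$. The standard variables $\xi_i,\xi_i'$ have correlation $\varrho_i=\tau_i/(1-\varepsilon_i)$. Let $\omega=\xi/|\xi|$. By Jensen's inequality,
$$\mathbb E\Phi=e_m\,\mathbb E\Big(1-\sum_j\varepsilon_j\omega_j^2\Big)^{1/2}\le e_m\sqrt{1-\bar\varepsilon}.$$

The function $\Phi$ is even in every coordinate. So each nonzero multi-index $\nu$ in its Hermite expansion satisfies $\prod_i\varrho_i^{\nu_i}\le\frac12\sum_i\nu_i\varrho_i^2$. Therefore
$$\operatorname{Cov}(|a|,|a'|)\le\frac12\sum_i\varrho_i^2\,\mathbb E(\partial_i\Phi)^2=\frac12\sum_i\tau_i^2\,\mathbb E\frac{\omega_i^2}{1-\sum_j\varepsilon_j\omega_j^2}\le\frac{1+6\bar\varepsilon}{2m}\sum_i\tau_i^2 .$$
The last step uses $1/(1-z)\le1+2z$ on $[0,\frac12]$ and $\mathbb E\omega_i^2\omega_j^2\le3/m^2$. Since $e_m^2\ge m^2/(m+1)$, we get $\mathbb E|a||a'|/e_m^2\le H'$. ∎

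## 4. Proof of Theorem 2

By (11), it remains to prove that
$$\mathfrak a+\int(K_1-1-L)\,d\mu\le C\sigma^2/m.\tag{16}$$
Define $\theta_0\in(0,\pi/2)$ by $\cos^{2d}\theta_0=1/(16m)$. We treat small and large angles separately.

### Angles $\theta\le\theta_0$

Put $D(\theta)=(1-t^{2d})^{-(m-1)/2}$. For all $\theta$,
$$K_1\le2mD.\tag{17}$$
If $r<m$, this follows from $H\le2m$. If $r=m$, Lemma 6 and (13) give $H\le2\sum_i(1-c_i^2)$, and each summand cancels one factor of $\Pi_1$.

**Lemma 8.** *For $0<\delta\le1$,*
$$\int_0^{\delta\theta_0}D\,d\mu\le C\delta\,\frac{M_d}{m^2},\qquad d^{-m/2}\le C\,\frac{M_d}{m^2}.$$

*Proof.* We have $D\,d\mu=b_m\phi^{(m-1)/2}d\theta$, where
$$\phi=\frac{s^2}{1-t^{2d}}=\frac1{1+t^2+\dots+t^{2d-2}}.$$
The function $\phi$ increases with $\theta$, and $\phi(0)=1/d$. With $s_0=\sin\theta_0$ we have $\phi(\theta_0)=s_0^2/(1-\frac1{16m})$ and $\theta_0\le\frac\pi2s_0$. Hence the two left sides are at most $C\delta b_ms_0^m$ and $Cb_ms_0^m$ respectively. By Markov's inequality and Lemma 5,
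$$b_ms_0^m\le m\,\mu([0,\theta_0])\le m(16m)^5M_{5d}\le CM_d/m^2.\qquad∎$$

Since $|\alpha_i|\le1$, (14) gives $L\ge-1$, so $K_1-1-L\le K_1$. Also $\mathfrak a\le d^{-m/2}$. By (15), (17) and Lemma 8, the term $\mathfrak a$ and the angles $\theta\le\theta_0$ contribute at most $C\sigma^2/m$ to (16).

### Angles $\theta>\theta_0$

Put $w_i=t^{2d_i}(1+d_iy/m)^2$ and $w=\sum_iw_i$. For all $\theta$,
$$c_i^2\le w_i,\qquad\alpha_i^2\le mw_i,\qquad\gamma_i^2\le mw_i,\qquad\beta_i^2\le m^2w_i.\tag{18}$$
Define the error term
$$\mathcal E=\frac wm+\sum_i\big(mw_i^2+m^3w_i^3\big).$$
Then $w^2\le\mathcal E$. By Lemma 5 and (15),
$$\int w\,d\mu\le C\sigma^2,\qquad\int\mathcal E\,d\mu\le C\sigma^2/m.\tag{19}$$

For $\theta>\theta_0$ we have $\sum_ic_i^2\le1/16$. So (13) gives $\varepsilon_i\le\frac12$, and Lemma 7 gives $K_1\le\Pi_1H'H''$. Moreover $\alpha_i^2\le\varepsilon_i\le2\alpha_i^2$ and $\tau_i^2\le\min(1,\ \beta_i^2+3mw_i)$. Together with (18), these bounds give
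$$\begin{aligned}
\Pi_1&\le1+\frac12\sum_ic_i^2+C\mathcal E, & |\Pi_1-1|&\le C\min(1,w),\\
H'&\le1-\frac1m\sum_i\alpha_i^2+\frac1{2m^2}\sum_i\beta_i^2+C\mathcal E,\qquad & |H'-1|&\le C\min(1,w),\\
H''&\le1+\frac{m-1}{2m^2}\sum_i\gamma_i^2+C\mathcal E, & |H''-1|&\le C(w+\mathcal E).
\end{aligned}$$
The last line uses $\frac1{m-1}-\frac{m-1}{m^2}\le3/m^2$ for $m\ge2$.

Expand $\Pi_1H'H''$ in the three differences $\Pi_1-1$, $H'-1$ and $H''-1$. By the right-hand column, each product of two or three differences is $O(\mathcal E)$. By the left-hand column and (14), the sum of the differences is at most $L+C\mathcal E$. Thus $K_1\le1+L+C\mathcal E$, and (19) completes the proof of (16). ∎

## 5. Proof of (1) and of Corollary 3

By the Funk–Hecke formula, the kernel $\langle x,x'\rangle^n$ acts on spherical harmonics of degree $\ell$ with eigenvalue
$$\lambda_\ell(n)=\frac{n!\ \Gamma(\frac{m+1}2)}{2^n\,(\frac{n-\ell}2)!\ \Gamma(\frac{n+\ell+m+1}2)}$$
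if $\ell\le n$ and $\ell\equiv n\pmod 2$, and with eigenvalue $0$ otherwise. The first nonzero eigenvalue is $M_{\lceil n/2\rceil}$, and
$$\frac{\lambda_{\ell+2}(n)}{\lambda_\ell(n)}=\frac{n-\ell}{n+\ell+m+1}\le e^{-\ell/n}.\tag{20}$$
Hence $\lambda_\ell(n)\le M_{\lceil n/2\rceil}e^{-\ell(\ell-2)/(4n)}$, and so
$$(1+\ell^2/n)\,\lambda_\ell(n)\le CM_{\lceil n/2\rceil}.\tag{21}$$

Expand $f_i=\sum_{\ell,j}\sqrt{\lambda_\ell(d_i)}\,\zeta_{i\ell j}Y_{\ell j}$ in orthonormal harmonics, with independent standard normal $\zeta_{i\ell j}$. Since $\mathbb EQ=0$,
$$Q=\sum_{i,\ell,j}q_{i\ell}\,(\zeta_{i\ell j}^2-1),\qquad q_{i\ell}=\frac{\lambda_\ell(d_i)}2\Big(\frac{\ell(\ell+m-1)}{md_i}-1\Big).\tag{22}$$
We have $\ell(\ell+m-1)\le m\ell^2$, and $M_n$ decreases in $n$. So (21) gives $|q_{i\ell}|\le CM_{\lceil d/2\rceil}$. Also $\||\nabla Q|\|_4\le C\sigma$. By (5) and (15),
$$\Delta(Q)\le C\,\frac{\max|q_{i\ell}|}{\sigma}\le C\,\frac{M_{\lceil d/2\rceil}}{\sqrt{kM_d}}.\tag{23}$$

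The factors $z_l=\frac{2l+1}{m+2l+1}$ of $M_n$ increase with $l$, so $M_j^2\le z_0M_{2j-1}$. Therefore
$$\frac{M_{\lceil d/2\rceil}^2}{M_d}\le\begin{cases}z_0\le1/m,& d\text{ odd},\\ z_0/z_{d-1}\le1/m+1/d,& d\text{ even}.\end{cases}$$
By (4) and (6), $\Delta(V)\le\Delta(Q)+C/\sqrt m$. This proves (1).

Corollary 3 follows from (1), Theorem 2 and $M_d=(2d-1)!!\,m^{-d}(1+O_d(1/m))$, except for the optimality claim.

**Optimality for quadrics.** Let $r=m$ and let all degrees equal $2$. Let $\zeta\in\mathbb R^m$ collect the variables $\zeta_{i\ell j}$ with $\ell=0$. Put
$$h=(2m)^{-1/2},\qquad X=h(|\zeta|^2-m),\qquad W_0=\mathbb E[W\mid\zeta].$$
Given $\zeta$, the vector $f(x)$ has mean $\zeta/\sqrt{m+1}$ and covariance $\frac m{m+1}I$. Its gradient is independent of it and has the unconditioned law. Kac–Rice therefore gives $W_0=e^{-hX}/\mathbb Ee^{-hX}$. Since $-hX\le\frac12$, Taylor's formula gives
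$$(W_0-1)/h=-X+\tfrac h2(X^2-1)+O_{L^2}(h^2).$$

By Theorem 2, $\operatorname{Var}W=h^2+O(h^4)$. The $\ell=0$ part of (22) is $\zeta$-measurable, is an orthogonal projection of $W$, and has variance $m/(2(m+1)^2)=h^2+O(h^4)$. Thus $\mathbb E(W-W_0)^2=O(h^4)$. Since $\mathbb E[W-W_0\mid\zeta]=0$, a second-order expansion of the sine gives
$$\mathbb E\sin\widehat W=-\mathbb E\sin X+\tfrac h2\,\mathbb E[(X^2-1)\cos X]+O(h^2).$$
Now $\mathbb Ee^{iX}=\exp(-\frac12-\frac{2i}3h+O(h^2))$ and $\mathbb E[(X^2-1)\cos X]\to-e^{-1/2}$. Hence
$$\Delta(N)\ge\mathbb E\sin\widehat W=\big(\tfrac16e^{-1/2}+o(1)\big)h.\qquad∎$$

## 6. Proof of (2)

**Proposition 9.** *Let $0<\eta\le\frac12$ and $\rho=1-\eta$. For every KSS system,*
$$\mathbb E(W-T_\rho W)^2\le Cm^5\eta^{1/8}\sigma^2 .$$

*Proof.* Since $(1-\rho^q)^2\le1-\rho^q$, (11) shows that the left side is at most
$$\mathfrak a+\int(K_1-K_\rho)\,d\mu .$$
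Put $\delta=\eta^{1/8}$ and $\theta_1=\delta/(2\sqrt d)$. From $\frac{15}{16}\le1-\cos^{2d}\theta_0\le d\theta_0^2$ we get $\theta_1\le\delta\theta_0$. From $\cos^2\theta\le e^{-\theta^2}$ we get $1-t^{2d}\ge\delta^2/5$ for $\theta\ge\theta_1$.

Let $\psi=\|R(\theta)\|_{\rm op}$ and $\rho_0=1/(2\sqrt m)$. By (18), $\psi^2\le\|R\|_{\rm HS}^2\le4m^2w$. We split the integral into three regions.

*Region 1: $\theta\ge\theta_1$ and $\psi\le\rho_0/2$.* By (10) and Lemma 6,
$$\sum_q\rho_0^q\|G_q\|_2^2=\mathcal K(\rho_0I)\le2m(1-\rho_0^2)^{-m/2}\le Cm.$$
Apply (10) to the cross-covariance $R/\psi$, with parameters $\psi$ and $\rho\psi$, and use Cauchy–Schwarz. (This is the idea of Arcones' inequality [Ar].) We get
$$|K_1-K_\rho|\le\eta\sum_{q\ge2}q\,\psi^q\|G_q\|_2^2\le C\eta m^2\psi^2\le C\eta m^4w.$$
By (19), this region contributes at most $C\eta m^4\sigma^2$.

*Region 2: $\theta\ge\theta_1$ and $\psi>\rho_0/2$.* By (12), for any $\theta\ge\theta_1$ the arguments of $H$ change by at most $C\eta\delta^{-4}$ between $\rho$ and $1$. Also
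$$0\le\Pi_1-\Pi_\rho\le Cm\eta\delta^{-2}\Pi_1,\qquad\Pi_1\le CD/\delta.$$
So Lemma 6 gives
$$|K_1-K_\rho|\le Cm^2\sqrt\eta\,\delta^{-3}D=Cm^2\delta D.$$
By Markov's inequality and (19), the region has measure at most $Cm^3\sigma^2$. We have $D\le2$ for $\theta>\theta_0$, and Lemma 8 controls $\theta\le\theta_0$. Thus this region contributes at most $Cm^5\delta\sigma^2$.

*Region 3: $\theta<\theta_1$, together with $\mathfrak a$.* By (17) and Lemma 8, $\int_0^{\theta_1}K_1d\mu\le C\delta\sigma^2$. If $r<m$ we are done, because $K_\rho\ge0$ and $\mathfrak a=0$.

If $r=m$, we show that $K_\rho$ nearly cancels $\mathfrak a$. We bound $K_\rho$ below by its signed version, which is a total derivative, as in Halperin's formula for signed zeros [H]. Put
$$h_i(\theta)=\sqrt{\varepsilon_i}=\frac{\sqrt{d_i}\,s\,\rho\gamma_i}{\sqrt{1-\rho^2c_i^2}}.$$
We have $\partial_\theta c_i=-\sqrt{d_i}\,\alpha_i$ and $\partial_\theta\alpha_i=\sqrt{d_i}\,\beta_i$. Hence $\partial_\theta h_i=\sqrt{d_i}\,\tau_i/\sqrt{1-\rho^2c_i^2}$. The lower bound in Lemma 6 therefore reads
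$$b_ms^{m-1}K_\rho\ge\mathfrak a\,\partial_\theta\prod_ih_i .$$
Since $h_i(0)=0$ and $0\le h_i\le1$,
$$\mathfrak a-\int_0^{\theta_1}K_\rho\,d\mu\le\mathfrak a\Big(1-\prod_ih_i(\theta_1)\Big)\le\mathfrak a\sum_i\big(1-\varepsilon_i(\theta_1)\big).$$
Compare $\varepsilon_i$ with its value at $\rho=1$, and use (13). This gives
$$1-\varepsilon_i(\theta_1)\le\min(1,d_i\theta_1^2)+C\eta\delta^{-4}\le C\delta\sqrt{d_i/d}.$$
Finally $\mathfrak a\sqrt{d_i/d}\le d^{-m/2}$. By Lemma 8 the total is at most $Cm\delta d^{-m/2}\le C\delta\sigma^2$. ∎

**Proposition 10.** *With $\eta,\rho$ as above, $\Delta(T_\rho W)\le(Cm\,\eta^{-3}d^{-1/8})^m$.*

*Proof.* Write $Z(x)=J_x\xi$, where $\xi$ is the vector of all coefficients. Then $\|J_x\|_{\rm op}=1$. By the harmonic expansion and (21), every unit vector $v$ satisfies
$$\int|J_xv|^2dx\le\Theta:=CmM_{\lceil d/2\rceil}.$$
Let $g=T_\rho W$. By (9), Hölder's inequality and $|J_xv|\le1$,
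$$|\nabla g|\le\Theta^{1/2}\Big(\int|\nabla G^\rho(Z(x))|^4dx\Big)^{1/4},\qquad\|\nabla^2g\|_{\rm op}\le\Theta^{3/4}\Big(\int\|\nabla^2G^\rho(Z(x))\|_{\rm op}^4dx\Big)^{1/4}.$$

Write $G^\rho=T_{\sqrt\rho}\,G^{\sqrt\rho}$. For $j=1,2$, Gaussian integration by parts and Cauchy–Schwarz give
$$\|\nabla^jG^\rho\|_{\rm op}\le C\eta^{-j/2}\big(T_{\sqrt\rho}[(G^{\sqrt\rho})^2]\big)^{1/2}.$$
By (9), the right side has $L^4$ norm at most $C\eta^{-(j+m)/2}(m+1)$.

By Lemma 8, $\operatorname{Var}g\ge\rho^4\sigma^2\ge d^{-m/2}/C$. Also
$$M_n\le b_m\int_0^\infty e^{-n\theta^2}\theta^{m-1}d\theta\le(m/n)^{m/2},$$
so $\Theta\le Cm(2m/d)^{m/2}$. Now (5) gives
$$\Delta(g)\le Cd^{m/2}\,\Theta^{5/4}\,m^2\eta^{-m-3/2}\le(Cm\,\eta^{-3}d^{-1/8})^m.\qquad∎$$

*Proof of (2).* Since $\Delta\le2$, we may assume that $d$ exceeds a large absolute constant. If $m>d^{1/4000}$, then (1) gives $\Delta(V)\le Cd^{-1/8000}$. Otherwise take $\eta=d^{-1/48}$. By (6) and Propositions 9 and 10,
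$$\Delta(V)\le C\big(m^5d^{-1/384}\big)^{1/2}+\big(Cm\,d^{-1/16}\big)^m\le Cd^{-1/8000}.\qquad∎$$

## 7. Proof of Theorem 4 and of the criterion

Suppose that $\Lambda$ is bounded. Pass to a subsequence on which $d$ is constant and $m$ is either constant or tends to infinity. In the first case a further subsequence is of type (a). In the second, $d$ must be even and $k$ bounded, so a further subsequence is of type (b).

**Type (a).** Let $W^*$ be the normalised volume for $(f_1,\dots,f_j)$. It is bounded, and it is nonconstant by Theorem 2. So it is not Gaussian. If $j=r$ there is nothing more to prove, so assume $j<r$.

Integrate out the other equations in (9) and let $\rho\to1$. This gives $\mathbb E[W\mid f_1,\dots,f_j]=W^*$.

For fixed $\theta\in(0,\pi/2)$ and $i>j$, the numbers $c_i,\alpha_i,\beta_i,\gamma_i$ tend to zero. By Lemma 6, $K_1$ converges pointwise to the two-point function of the subsystem. It is dominated by the fixed integrable function $2mD$, and $\mathfrak a\to0$. By (11),
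$$\mathbb E(W-W^*)^2=\mathbb EW^2-\mathbb E(W^*)^2\to0 .$$

**Type (b).** The equations of degree at least $d+2$ contribute at most $mM_{d+2}=O(m^{-d-1})$ to $\sigma^2$. So (3) gives
$$m^d\sigma^2\to kv_d+\kappa v_{d+1}.$$
By Theorem 2, it suffices to find the limit of $m^{d/2}Q$.

In (22), write $Q=Q^0+Q^1$, where $Q^0$ consists of the $k$ terms with $d_i=d$ and $\ell=0$. The two parts are independent. We have
$$Q^0=-\tfrac12M_{d/2}(\chi_k^2-k),\qquad m^{d/2}M_{d/2}\to(d-1)!!.$$
Hence $m^d\operatorname{Var}Q^1\to\varsigma^2$.

Every coefficient of $Q^1$ is $O(m^{-d/2-1})$, uniformly. This follows from (20) when $d_i=d$, and from (21) when $d_i>d$. If $\varsigma>0$, the first inequality of (23), applied to $Q^1$, gives $m^{d/2}Q^1\Rightarrow\mathcal N(0,\varsigma^2)$. If $\varsigma=0$, the same convergence is immediate.

This proves the stated limit. Its variance is $\lim m^d\operatorname{Var}W$ and its third cumulant is negative. So $\widehat V$ has a non-Gaussian limit. ∎

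**The criterion in Theorem 1.** Since $k\le m$, the bounds (1) and (2) give $\Delta(V)\le C\Lambda^{-c_0}$. So $\Lambda\to\infty$ implies the CLT. If $\Lambda\not\to\infty$, then $\Lambda$ is bounded along a subsequence, and Theorem 4 gives a non-Gaussian subsequential limit. ∎
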